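\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algorithmic}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\lc}{\mathsf c}
\newcommand{\lb}{\mathsf b}

\begin{document}

\title{Optimization of Caching and Multicasting in Cache-Enabled Heterogeneous Networks at Arbitrary SNR and User Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station that multicasts more files gives each of them less bandwidth, so the value of a cached file depends on what is cached with it. Cui and Jiang proposed a hybrid caching design for heterogeneous networks (HetNets) that accounts for this effect. They optimized it in the limit of high signal-to-noise ratio (SNR) and high user density, under a concavity hypothesis. In this paper, we remove these restrictions. We first prove that the hypothesis always holds and that the discrete part of the problem is unimodal. At high user density and any SNR, a global optimum for $N$ files then requires logarithmically many water-filling problems per backhaul level, in place of linearly many. At finite user density, we show that the earlier design can lose almost the entire successful transmission probability, and that exact optimization is NP-hard. We then prove that polynomially many file combinations in $1/\epsilon$ suffice to come within $\epsilon$ of the optimum. For any fixed path loss exponents and spectral efficiency, such a design can be found in time polynomial in the input, with an exponent independent of $\epsilon$. These results hold both for the approximate expression used in earlier work and for the exact successful transmission probability.
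\end{abstract}

\begin{IEEEkeywords}
Cache, multicast, stochastic geometry, NP-hardness, approximation scheme, HetNet
\end{IEEEkeywords}

\section{Introduction}

Caching at base stations (BSs) relieves the backhaul of a HetNet, and multicasting lets one transmission serve all requests for a file. For a finite network with a given topology, the resulting placement problems are well studied. They are shown to be NP-hard in \cite{Femto} without multicasting and in \cite{Poul} with multicasting. In \cite{PS}, the authors give a fixed-parameter algorithm for maximizing the hit rate of a bounded number of caches. These models do not describe a random large-scale deployment.

In large-scale networks, each BS usually draws its cache content at random. In \cite{BG}, the authors maximize the hit probability of such a design. In \cite{Li}, the authors optimize a multi-tier network at high SNR. In \cite{XT}, the authors prove concavity of the success probability in a cluster-based model, using the fact that coverage decreases with the distance rank of the serving BS. In these works, the rate of a user does not depend on the file load of its BS.

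The file load is taken into account in \cite{CJW} for one tier, and by Cui and Jiang \cite{CJ} for a HetNet with limited backhaul. Theorem~1 of \cite{CJ} approximates the successful transmission probability by treating the load as independent of the signal-to-interference-plus-noise ratio (SINR) and fitting the cell area distribution. Theorem~2 of \cite{CJ} shows that, at infinite SNR and user density, the macro-tier may be given a block of consecutive files. This leaves $\Theta(N^2)$ continuous subproblems, which are solved under a concavity hypothesis that is verified there for equal path loss exponents. At finite user density, the resulting design is only compared with the asymptotically optimal ones.

Later works enlarge the model. In \cite{Wang}, the authors allow random caching in both tiers, with a common path loss exponent. They obtain a stationary point of the asymptotic problem, and its optimum when the cache sizes are equal. In \cite{LY}, the authors replace the load by its mean and maximize a concave lower bound. In \cite{KL}, the authors obtain a local optimum for a multi-antenna network with limited backhaul. To our knowledge, no efficient algorithm is known to approach the global optimum of the problem of \cite{CJ} at finite user density. Two questions therefore remain.

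$\bullet$ Can the asymptotic problem be solved globally with no hypothesis on the physical layer?

$\bullet$ How well can the problem be solved at finite user density, and are the approximations of \cite{CJ} needed for this?

In this paper, we answer both questions. Our contributions are as follows.

$\bullet$ First, we prove the concavity hypothesis of \cite{CJ} for all path loss exponents and noise powers (Lemma~\ref{lem:concave}). We also prove that the objective is unimodal in the position of the macro block, which reduces the worst-case number of subproblems from $\Theta(N^2)$ to $O(N\log N)$ (Theorem~\ref{thm:asym}).

$\bullet$ Then, we show that the design of \cite{CJ} has no constant-factor guarantee at finite user density (Lemma~\ref{lem:gap}), and that the problem is NP-hard there (Theorem~\ref{thm:hard}).

$\bullet$ Next, we show that every design can be replaced, at a loss of $\epsilon$, by one that uses a number of file combinations independent of the library and cache sizes (Theorem~\ref{thm:sparse}).

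$\bullet$ Finally, we obtain our main result, an efficient polynomial-time approximation scheme at arbitrary SNR and user density (Theorem~\ref{thm:main}). It also applies to the exact successful transmission probability.

\section{Network Model}

We use the model of \cite{CJ}. Macro-BSs (tier 1), pico-BSs (tier 2) and users form independent homogeneous Poisson point processes (PPPs) in the plane, with densities $\lambda_1<\lambda_2$ and $\lambda_u$. Put $\rho_j\triangleq\lambda_u/\lambda_j$. All BSs are active on a common band of width $W$. Tier $j$ has power $P_j$, where $P_1>P_2$, and path loss exponent $\alpha_j>2$. Put $\delta_j\triangleq2/\alpha_j$. The fading power gains are independent unit-mean exponential variables, and the noise power is $N_0\ge0$.

The library is $\mathcal N\triangleq\{1,\dots,N\}$. Each user independently requests file $n$ with probability $a_n$, where $a_1>\dots>a_N>0$. A tier-$j$ BS stores $K_j^c\ge1$ files, where $K_1^c+K_2^c\le N$. A macro-BS can also fetch up to $K_1^b$ files over its backhaul.

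\section{Joint Caching and Multicasting}

\subsection{Hybrid Caching}

A \emph{design} is a triple $\cD=(\cF_1^c,\cF_2^c,\mathbf p)$. The sets $\cF_1^c,\cF_2^c\subseteq\mathcal N$ are disjoint, with $|\cF_1^c|=K_1^c$ and $|\cF_2^c|\ge K_2^c$. Every macro-BS stores $\cF_1^c$. Every pico-BS independently stores a \emph{combination}, that is, a $K_2^c$-subset $S$ of $\cF_2^c$, with probability $p_S$. File $n\in\cF_2^c$ thus has caching probability $T_n\triangleq\sum_{S\ni n}p_S$. If $T_n=0$, it is not served. The remaining files form the backhaul set $\cF_1^b$, of size $F_1^b$.

\subsection{Multicasting}

A request for a file in $\cF_1^c\cup\cF_1^b$ goes to the nearest macro-BS. Any other request goes to the nearest pico-BS that stores the file. A BS transmits all cached files requested from it. A macro-BS also transmits the requested backhaul files, choosing $K_1^b$ of them uniformly if there are more. The number $k$ of transmitted files is the \emph{load}. Each file is sent at rate $\tau$ over bandwidth $W/k$, and is decoded if the SINR is at least $s_k\triangleq2^{k\tau/W}-1$.

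\section{Performance Metric}

Let $q(\cD)$ be the probability that a typical user $u_0$ receives its requested file. This is the \emph{exact} successful transmission probability. In it, the requests for different files depend on one another and on the SINR through the BS locations.

Let $\tilde q(\cD)$ be the expression in \cite[Theorem~1]{CJ}. It is the success probability of the following simplified experiment. If $u_0$ requests $n\in\cF_2^c$, its serving BS stores $S\ni n$ with probability $p_S/T_n$. The SINR has its exact distribution and is independent of everything else. Each other file $m$ available at the serving BS of tier $j$ is requested independently with probability $\tilde\psi(\rho_ja_m/T_m)$. Here $T_m=1$ in tier 1, and
\begin{equation}
\tilde\psi(x)\triangleq1-(1+x/3.5)^{-4.5}
\end{equation}
comes from the cell area approximation of \cite{YK}.

Throughout, $Q$ stands for either $q$ or $\tilde q$. We write $Q_2$ for the contribution of the files in $\cF_2^c$. Since all BSs are active, $Q-Q_2$ does not depend on $\mathbf p$.

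\section{Performance Analysis}

Let $f_{j,k}(x)$ be the probability that $\SINR\ge s_k$ for a file held by each tier-$j$ BS independently with probability $x$, and put $f_{1,k}\triangleq f_{1,k}(1)$. By \cite[Appendix~C]{CJ}, after substituting $v=\pi\lambda_jd^2$,
\begin{align}
f_{j,k}(x)&=x\int_0^\infty e^{-\theta_{j,k}xv}\,G_{j,k}(v)\,{\rm d}v,\label{eq:f}\\
\theta_{j,k}&\triangleq1-\delta_js_k^{\delta_j}\int_0^{1/(1+s_k)}u^{\delta_j-1}(1-u)^{-\delta_j}\,{\rm d}u,\label{eq:theta}\\
G_{j,k}(v)&\triangleq\exp\Bigg(-\frac{s_kd^{\alpha_j}N_0}{P_j}-\sum_{i=1}^2\pi\lambda_i\frac{\pi\delta_i}{\sin\pi\delta_i}\Big(\frac{s_kd^{\alpha_j}P_i}{P_j}\Big)^{\delta_i}\Bigg)\le e^{-s_k^{\delta_j}v}.\label{eq:G}
\end{align}
Here $G_{j,k}(v)$ is the probability that an additional tier-$j$ link of length $d$ reaches SINR $s_k$ when all BSs interfere.

\begin{Lem}[Concavity]\label{lem:concave}
For all $\alpha_1,\alpha_2>2$, $N_0\ge0$, $j\in\{1,2\}$ and $k\ge1$, we have $0<\theta_{j,k}<1$ and $f_{j,k}(x)\le xs_k^{-\delta_j}$. Moreover, $f_{j,k}'>0$ and $f_{j,k}''<0$ on $[0,1]$.
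\end{Lem}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

Lemma~\ref{lem:concave} shows that the ``mild condition'' of \cite{CJ} is always met, even in the presence of noise. It also gives the positivity of $\theta_{j,k}$, which is assumed in \cite{Wang}.

As $\lambda_u\to\infty$, every available file is requested with probability tending to one. Hence both $q$ and $\tilde q$ tend to
\begin{equation}\label{eq:qinf}
q_\infty(\cD)\triangleq f_{1,K_1^c+\min\{K_1^b,F_1^b\}}\Bigg(\sum_{n\in\cF_1^c}a_n+\sum_{n\in\cF_1^b}\frac{\min\{K_1^b,F_1^b\}}{F_1^b}a_n\Bigg)+\sum_{n\in\cF_2^c}a_nf_{2,K_2^c}(T_n).
\end{equation}

\section{Optimization Problem Formulation}

We study the following problems, in which $\cD$ ranges over all designs.

\begin{Prob}[General Region]\label{prob:gen}
Maximize $Q(\cD)$. The supremum is denoted by $Q^*$.
\end{Prob}

\begin{Prob}[High User Density Region]\label{prob:asym}
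Maximize $q_\infty(\cD)$.
\end{Prob}

For $Q=\tilde q$, Problem~\ref{prob:gen} is Problem~1 of \cite{CJ}. For $N_0=0$, Problem~\ref{prob:asym} is the asymptotic problem of \cite{CJ}. In complexity statements, $\alpha_1$, $\alpha_2$ and $\tau/W$ are arbitrary but fixed. The input consists of the popularities, cache sizes, backhaul capacity, densities, powers and $N_0$, given as rational numbers of total length $L$.

\section{Optimal Solution in High User Density Region}

In this section, we solve Problem~\ref{prob:asym}. Let $\bar b\triangleq\min\{K_1^b,N-K_1^c-K_2^c\}$. For $0\le b\le\bar b$, put $M=K_1^c+b$. For $1\le\ell\le N-M+1$, put $\mathcal M_{b,\ell}\triangleq\{\ell,\dots,\ell+M-1\}$ and
\begin{equation}\label{eq:U}
U_b(\ell)\triangleq f_{1,M}\sum_{n\in\mathcal M_{b,\ell}}a_n+\max\Bigg\{\sum_{n\notin\mathcal M_{b,\ell}}a_nf_{2,K_2^c}(T_n):\ 0\le T_n\le1,\ \sum_{n\notin\mathcal M_{b,\ell}}T_n=K_2^c\Bigg\}.
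\end{equation}
By Lemma~\ref{lem:concave}, this is a strictly concave water-filling problem. Each $T_n$ maximizes $a_nf_{2,K_2^c}(T)-\nu T$ over $[0,1]$, and the level $\nu$ is found by bisection. Any feasible $(T_n)$ is realized with at most $N$ combinations by systematic sampling \cite{Madow,BG}. One lays intervals of lengths $T_n$ end to end and stores the files whose intervals meet a uniformly shifted copy of the integers.

\begin{Thm}[Unimodality]\label{thm:asym}
Let $\alpha_1,\alpha_2>2$ and $N_0\ge0$ be arbitrary.
(i) The optimal value of Problem~\ref{prob:asym} is $\max_{b,\ell}U_b(\ell)$.
(ii) If $U_b(\ell+1)\le U_b(\ell)$, then $U_b(\ell'+1)\le U_b(\ell')$ for all $\ell\le\ell'\le N-M$.
(iii) Algorithm~\ref{alg:asym} finds a globally optimal design by solving at most $(\bar b+1)(2\lceil\log_2N\rceil+1)$ instances of \eqref{eq:U}.
\end{Thm}
\begin{IEEEproof}See Appendix B.\end{IEEEproof}

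For $N_0=0$, part (i) is \cite[Theorem~2]{CJ}, which in general requires all pairs $(b,\ell)$ to be examined. Part (ii) says that, as the macro block slides toward less popular files, the performance first strictly increases and then never increases again. Binary search can therefore replace the enumeration of $\ell$.

\begin{algorithm}[t]
\caption{Optimal Solution in High User Density Region}\label{alg:asym}
\begin{algorithmic}[1]
\STATE For each $b=0,\dots,\bar b$, use binary search to find the least $\ell$ with $U_b(\ell+1)\le U_b(\ell)$. If there is none, take $\ell=N-K_1^c-b+1$.
\STATE Among these pairs, select $(b,\ell)$ with the largest $U_b(\ell)$.
\STATE Let $\cF_1^c$ consist of $K_1^c$ files of $\mathcal M_{b,\ell}$ and let $\cF_2^c=\mathcal N\setminus\mathcal M_{b,\ell}$. Obtain $\mathbf p$ from the maximizer in \eqref{eq:U} by systematic sampling.
\end{algorithmic}
\end{algorithm}

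\section{Near Optimal Solution in General Region}

In this section, we first show that Problem~\ref{prob:gen} cannot be treated in the same way. We then solve it to any prescribed accuracy.

\subsection{Limits of Asymptotic and Exact Optimization}

\begin{Lem}[Loss of Asymptotic Designs]\label{lem:gap}
For every $\epsilon\in(0,1)$, there are network parameters with $\alpha_1=\alpha_2=4$ and $N_0=0$ for which $Q^*\ge1-\epsilon$ and the following holds. If a design has $F_1^b\le K_1^b$ and its caching probabilities maximize $\sum_{n\in\cF_2^c}a_nf_{2,K_2^c}(T_n)$ for its set $\cF_2^c$, then $Q(\cD)\le\epsilon$.
\end{Lem}
\begin{IEEEproof}See Appendix D.\end{IEEEproof}

The lemma covers every design examined by the near optimal algorithm of \cite{CJ}. Those designs fill the pico caches with popular files. At finite user density, it can be far better to fill part of a cache with files that are almost never requested.

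\begin{Thm}[Hardness]\label{thm:hard}
Fix any $\alpha_1=\alpha_2>2$ and $\tau/W>0$. For both $Q=q$ and $Q=\tilde q$, Problem~\ref{prob:gen} is NP-hard, even if $K_1^c=K_2^c=N/2$. Unless ${\rm P}={\rm NP}$, no algorithm finds a design with $Q(\cD)\ge Q^*-\epsilon$ in time polynomial in $L$ and $\log(1/\epsilon)$.
\end{Thm}
\begin{IEEEproof}See Appendix E.\end{IEEEproof}

Hardness of the discrete part is asserted in \cite{CJ} without a reduction. Our proof shows that two nearly identical, lightly loaded tiers must split the total popularity as evenly as possible. In particular, the block structure fails. For popularities proportional to $(7,6,5,3,2,1)$, the optimal macro set in that regime is $\{1,4,5\}$ or $\{2,3,6\}$.

\subsection{Approximation Scheme}

Call a design \emph{$J$-uniform} if each pico-BS chooses uniformly from a list of $J$ combinations, with repetitions allowed.

\begin{Thm}[Few Combinations Suffice]\label{thm:sparse}
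For every $\epsilon\in(0,1)$, there is an integer $J\le C\epsilon^{-41}$, where $C$ and $J$ do not depend on the input, with the following property. For every design $\cD$, there is a $J$-uniform design $\hat\cD$ with the same sets $\cF_1^c,\cF_2^c$ and $Q(\hat\cD)\ge Q(\cD)-\epsilon$.
\end{Thm}
\begin{IEEEproof}See Appendix F.\end{IEEEproof}

A general design has $\binom{|\cF_2^c|}{K_2^c}$ continuous parameters. Theorem~\ref{thm:sparse} replaces them by a list whose length depends only on the accuracy. We have not optimized the exponent. The proof samples the list from $\mathbf p$, as is done for mixed strategies in \cite{LiptonYoung}. The new difficulty is that a rarely cached file has a very large cell, which sampling does not preserve, although the file still adds to the load. We handle this by first exchanging such files for a nested family of less popular ones.

A $J$-uniform design gives each file a \emph{label} in $\Lambda\triangleq\{\lc,\lb\}\cup2^{\{1,\dots,J\}}$. The label is $\lc$ for $\cF_1^c$ and $\lb$ for $\cF_1^b$. For $\cF_2^c$, it is the set of list positions that contain the file, as with the placement patterns of \cite{PS}. In Appendix G, we attach to each labeling a \emph{signature}, which records the labels of the most popular files and coarse statistics of the others. The number of signatures is independent of the input. Each one is tested by a mixed integer linear program (MILP) with a bounded number of integer variables, a technique from scheduling \cite{Jansen}.

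\begin{algorithm}[t]
\caption{Near Optimal Solution in General Region}\label{alg:gen}
\begin{algorithmic}[1]
\STATE Choose the parameters of Appendices F and G from $\epsilon$, and list all signatures.
\STATE For each signature, find a feasible point of its MILP, if there is one.
\STATE Round each such point to a labeling by bipartite matching.
\STATE Evaluate each resulting design, by convolution for $\tilde q$ and by simulation for $q$. Return the best.
\end{algorithmic}
\end{algorithm}

\begin{Thm}[Main Result]\label{thm:main}
Fix any $\alpha_1,\alpha_2>2$ and $\tau/W>0$. For every input and every $\epsilon\in(0,1)$, Algorithm~\ref{alg:gen} uses $2^{2^{{\rm poly}(1/\epsilon)}}L^{O(1)}$ operations and returns a design with
\[
Q(\cD)\ge Q^*-\epsilon .
\]
For $Q=\tilde q$, it is deterministic. For $Q=q$, it is randomized and succeeds with probability at least $1-\epsilon$.
\end{Thm}
\begin{IEEEproof}See Appendix G.\end{IEEEproof}

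In Step 4, we count real arithmetic, an evaluation of an elementary function or of $f_{j,k}$, and a random draw as one operation each. Theorem~\ref{thm:main} places no condition on the SNR, the densities, the popularities or the cache sizes. By Theorem~\ref{thm:hard}, its error term cannot be removed for $\tilde q$ unless ${\rm P}={\rm NP}$, and removing it for $q$ is also NP-hard. The dependence on $\epsilon$ is very large, so Algorithm~\ref{alg:gen} is a complexity result, whereas Algorithm~\ref{alg:asym} is meant for computation.

\section{Conclusion}

In this paper, we studied hybrid caching and multicasting over the whole range of SNR and user density. At high user density, we obtained the global optimum by binary search and water-filling, with no hypothesis on the physical layer. At finite user density, we showed that the problem is NP-hard but can be solved to any fixed additive accuracy in polynomial time, even for the exact successful transmission probability. We do not know whether a running time polynomial in $1/\epsilon$, or in $W/\tau$, is possible.

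\section*{Appendix A: Proof of Lemma~\ref{lem:concave}}

We drop the indices $j,k$. In \eqref{eq:theta}, we have $1-u>s/(1+s)$ inside the range of integration. The subtracted term is therefore positive and smaller than
\[
s^\delta\Big(\frac{1+s}{s}\Big)^{\delta}(1+s)^{-\delta}=1 .
\]
Thus $0<\theta<1$, and \eqref{eq:f} and \eqref{eq:G} give $f(x)\le xs^{-\delta}$.

The function $G$ decreases strictly from $G(0)=1$ and decays at least exponentially. Hence $-G'$ is a probability density on $(0,\infty)$ with finite moments. Integration by parts in \eqref{eq:f} gives
\[
f(x)=\frac1\theta\int_0^\infty\big(1-e^{-\theta xv}\big)\big(-G'(v)\big)\,{\rm d}v .
\]
Differentiating under the integral yields $f'>0$ and $f''<0$.

\section*{Appendix B: Proof of Theorem~\ref{thm:asym}}

\subsection*{Proof of Part (i)}
Each $U_b(\ell)$ is attained by a design. Conversely, take any design. If $F_1^b>K_1^b$, keep the $K_1^b$ most popular backhaul files and move the others to $\cF_2^c$ with $T_n=0$. This does not decrease \eqref{eq:qinf}, so we may assume $b=F_1^b\le\bar b$. Then $q_\infty=\sum_na_nu_n$, where $u_n=f_{1,M}$ for the $M$ macro files and $u_n=f_{2,K_2^c}(T_n)$ otherwise. Permute the roles of the files so that $(u_n)$ is nonincreasing and the macro files are adjacent. By the rearrangement inequality, $q_\infty$ does not decrease, and it is now at most $U_b(\ell)$ for some $\ell$.

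\subsection*{Proof of Parts (ii) and (iii)}
Fix $b$. For $\nu\in\mathbb R$, let
\[
h_\nu(a)\triangleq\max_{0\le T\le1}\big(af_{2,K_2^c}(T)-\nu T\big),\qquad e_\nu(a)\triangleq f_{1,M}\,a-h_\nu(a).
\]
Since $h_\nu$ is a maximum of affine functions, $e_\nu$ is concave. By Lemma~\ref{lem:concave}, \eqref{eq:U} is a smooth concave program with linear constraints. It therefore has a Lagrange multiplier, and $U_b(\ell)=\min_\nu\mathcal L(\ell,\nu)$, where
\[
\mathcal L(\ell,\nu)\triangleq\nu K_2^c+\sum_{n\in\mathcal N}h_\nu(a_n)+\sum_{n\in\mathcal M_{b,\ell}}e_\nu(a_n).
\]
Suppose that $U_b(\ell+1)\le U_b(\ell)$, and let $\nu$ attain the minimum for $\ell+1$. Then $\mathcal L(\ell+1,\nu)\le\mathcal L(\ell,\nu)$, which means $e_\nu(a_{\ell+M})\le e_\nu(a_\ell)$. So the chord of $e_\nu$ over $[a_{\ell+M},a_\ell]$ has nonnegative slope. Moving both endpoints to the left cannot decrease the slope of a chord of a concave function. Hence $e_\nu(a_{\ell+1+M})\le e_\nu(a_{\ell+1})$, and
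\[
U_b(\ell+2)\le\mathcal L(\ell+2,\nu)\le\mathcal L(\ell+1,\nu)=U_b(\ell+1).
\]
Induction gives (ii). Thus the index sought in Step 1 maximizes $U_b$, and binary search finds it with at most $\lceil\log_2N\rceil$ comparisons of two values. One more evaluation for each $b$ gives (iii).

\section*{Appendix C: Preliminaries for the General Region}

Let $B(z)$ be the closed disc of area $z/\lambda_2$ centered at the origin. Let $V$ be the Voronoi cell of the origin when it is added to a PPP of density $T\lambda_2$. Then $V$ is convex, and $V\cap B(z)$ is determined by the points in $B(4z)$. Moreover,
\begin{equation}\label{eq:cell}
\Pr[B(z)\not\subseteq V]\le4Tz,\qquad\Pr[V\not\subseteq{\rm int}\,B(z)]\le6e^{-Tz/6}.
\end{equation}
Indeed, the first event requires a point in $B(4z)$. The second requires one of six fixed $60^\circ$ sectors of $B(z)$ to be empty. The same bounds hold for tier 1, with $\lambda_1$ in place of $\lambda_2$.

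We use the Mecke formula \cite[Theorem~4.1]{LP}. For a PPP $\Phi$ of density $\lambda$ and $F\ge0$, it states that $\E\sum_{X\in\Phi}F(X,\Phi)=\lambda\int\E F(x,\Phi\cup\{x\})\,{\rm d}x$, and likewise with independent marks.

Add a pico-BS with combination $S_0\sim\mathbf p$ at the origin. For $m\in S_0$, let $V_m$ be its cell among the pico-BSs storing $m$. Let $R$ be the set of $m\in S_0$ such that $V_m$ contains a user requesting $m$. Let $\SINR(x)$ be the SINR from this BS at location $x$, which is independent of all cache contents. Applying the Mecke formula to the serving BS and translating gives
\begin{equation}\label{eq:palm}
q_2(\cD)=\lambda_2\int_{\mathbb R^2}\sum_{n\in\cF_2^c}a_n\Pr\big[n\in S_0,\ x\in V_n,\ \SINR(x)\ge s_{1+|R\setminus\{n\}|}\big]\,{\rm d}x .
\end{equation}
Put $\kappa\triangleq s_1^{\delta_2}$. By \eqref{eq:G}, $\Pr[\SINR(x)\ge s_k]\le\exp(-s_k^{\delta_2}\pi\lambda_2|x|^2)$. Hence an event of probability at most $y\le1$ contributes to \eqref{eq:palm} at most
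\begin{equation}\label{eq:bad}
\int_0^\infty\min\{y,e^{-\kappa z}\}\,{\rm d}z=\frac{y\,(1+\ln(1/y))}{\kappa}.
\end{equation}

Finally, let $\psi(x)=1-e^{-x}$ when $Q=q$, and $\psi=\tilde\psi$ when $Q=\tilde q$. In both cases, $\psi$ is increasing and concave, $\psi(0)=0$, and
\begin{equation}\label{eq:psi}
\frac{\beta x}{1+\beta x}\le\psi(x)\le\min\{1,\beta x\},\qquad\beta\triangleq\psi'(0)\in\{1,9/7\}.
\end{equation}
We also use the following case of Chebyshev's inequality. A sum of independent Bernoulli variables with total mean $\mu$ is at most $\mu/2$ with probability at most $4/\mu$.

\section*{Appendix D: Proof of Lemma~\ref{lem:gap}}

Take $P_1=4P_2$ and $K_1^c=K_1^b=1$. By \eqref{eq:f},
\[
f_{2,1}(1)\ge\Big(1+\frac{3\pi}2\sqrt{s_1}\Big)^{-1},\qquad f_{1,1}\le\frac{4\lambda_1}{\pi\lambda_2\sqrt{s_1}},\qquad f_{2,K}(1)\le s_K^{-1/2}.
\]
Choose $\tau/W$, then $\lambda_2/\lambda_1$, and then $K=K_2^c\ge2$, so that $f_{2,1}(1)\ge1-\epsilon/2$, $f_{1,1}\le\epsilon/2$ and $f_{2,K}(1)\le\epsilon/2$.

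Let $N=2K+1$. Give files $2,\dots,K+2$ popularities in $[\zeta,2\zeta]$, give the last $K-1$ files popularities in $[\zeta^3,2\zeta^3]$, and give the rest to file 1. Let $\lambda_u=\zeta^{-2}$ and $\zeta\to0$.

If every pico-BS stores file 1 and the last $K-1$ files, a request for file 1 meets load one with probability tending to one. Hence $Q^*\ge1-\epsilon/2-o(1)$.

Now take a design as in the lemma. At least $K$ of the first $K+2$ files lie in $\cF_2^c$. If one of the last $K-1$ files had $T_m>0$, one of those files would have $T_n<1$. Since $f_{2,K}'$ lies between two positive constants, shifting mass from $m$ to $n$ would increase the sum for small $\zeta$. Thus every stored file has $\lambda_ua_m\ge1/\zeta$.

The pico load is then $K$ with probability tending to one, uniformly over these designs. For $\tilde q$ this is immediate. For $q$, each $V_m$ contains the ordinary Voronoi cell of the origin, and \eqref{eq:bad} applies to the event $R\ne S_0$. Therefore, $Q(\cD)\le\max\{f_{1,1},f_{2,K}(1)\}+o(1)\le\epsilon/2+o(1)$.

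\section*{Appendix E: Proof of Theorem~\ref{thm:hard}}

Let $K_1^c=K_2^c=K$ and $N=2K$. A design is then a $K$-set $\cF_1^c$, and every pico-BS stores its complement. Put $A=\sum_{n\in\cF_1^c}a_n$. The constants below depend only on $\alpha_1=\alpha_2$ and $\tau/W$, and $\lambda_u\le1$.

First, consider the symmetric network with $\lambda_1=\lambda_2=P_1=P_2=N_0=1$. Suppose that $u_0$ requests $n\in\cF_1^c$. Let $Y$ be the number of users of its BS who request other files. Given the SINR and certain areas $v_m$, the variable $Y$ is Poisson with mean $\lambda_u\sum_{m\in\cF_1^c\setminus\{n\}}a_mv_m$. For $q$, every $v_m$ is the area of the serving cell. For $\tilde q$, the $v_m$ are independent Gamma variables with shape $4.5$ and rate $3.5$.

In both cases, the law of $(\SINR,v_m)$ does not depend on $m$, and $\E v_m^2<\infty$. For $q$, the last fact follows from \eqref{eq:cell}, because the Mecke formula identifies $\E v_m^2$ with the third moment of the area of $V$. The success indicator differs from
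\[
\mathbf 1\{\SINR\ge s_1\}-Y\,\mathbf 1\{s_1\le\SINR<s_2\}
\]
by at most $Y(Y-1)$, whose mean is $O(\lambda_u^2)$. So the success probability is $f_{1,1}-c\lambda_u(A-a_n)+O(\lambda_u^2)$, where $c\triangleq\E[v_m\mathbf 1\{s_1\le\SINR<s_2\}]>0$. The same holds in tier 2, with $1-A$ in place of $A$. Summing over $n$ gives
\begin{equation}\label{eq:expand}
Q(\cD)=f_{1,1}-c\lambda_u\Big(\frac12-\sum_na_n^2\Big)-\frac{c\lambda_u}2(2A-1)^2+O(\lambda_u^2).
\end{equation}

Next, set $\lambda_2=P_1=1+\lambda_u^2$, so that $\lambda_1<\lambda_2$ and $P_1>P_2$. Couple this network with the symmetric one by rescaling the pico-tier. Every SINR and every Poisson mean changes by a factor $1+O(\lambda_u^2)$. The serving gain is exponential and independent of the other variables, and
\begin{equation}\label{eq:exp}
|e^{-y}-e^{-ry}|\le|\ln r|\qquad(y\ge0,\ r>0).
\end{equation}
Hence \eqref{eq:expand} remains valid.

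Finally, we reduce from \textsc{Partition}, which is NP-complete \cite{Karp}. It asks whether given positive integers $u_1,\dots,u_K$ can be split into two groups of equal sum. Put $u_n=0$ for $K<n\le N$, so that the groups may be required to have $K$ members each. Let $a_n=(4N^2u_n+n)/\Sigma$, where $\Sigma$ is the sum of the numerators. These popularities are distinct and can be sorted. Let $\lambda_u=\Sigma^{-3}$.

If $\cF_1^c$ splits the $u_n$ evenly, then $|2A-1|\le N^2/\Sigma$. Otherwise, $|2A-1|\ge3N^2/\Sigma$. By \eqref{eq:expand}, an even split beats every uneven one by at least $4c\Sigma^{-5}-O(\Sigma^{-6})$. For $\Sigma$ above a constant, any design within $\Sigma^{-6}$ of the optimum is therefore an even split whenever one exists. Smaller instances are solved directly. Both claims follow.

\section*{Appendix F: Proof of Theorem~\ref{thm:sparse}}

In this appendix and the next, $1/\xi$ is a large integer, and implied constants depend only on $\alpha_1$, $\alpha_2$ and $\tau/W$. Put
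\[
k_0=\xi^{-1},\qquad H=\xi^{-3},\qquad t=\xi^8,\qquad J=\xi^{-40}.
\]
Note that $s_{k_0}^{-\delta_j}=O(\xi)$. We construct a random $J$-uniform design $\hat\cD$ with
\begin{equation}\label{eq:goal}
\E\,Q_2(\hat\cD)\ge Q_2(\cD)-O(\xi\ln(1/\xi)).
\end{equation}
Some realization then satisfies the same bound. Taking $1/\xi$ to be a large multiple of $\epsilon^{-1}\ln(2/\epsilon)$ proves the theorem.

\subsection*{Construction}
Call $m\in\cF_2^c$ \emph{rare} if $T_m<t$, and \emph{frequent} otherwise. Let $r(S)$ be the number of rare files in a combination $S$. Obtain $S'$ from $S$ by replacing these files with the $r(S)$ least popular rare files of $\cF_2^c$. There is a bijection $\phi:S'\to S$ that fixes the frequent files and satisfies $a_m\le a_{\phi(m)}$. Draw $S_1,\dots,S_J$ independently from $\mathbf p$, and let $\hat\cD$ use the list $S_1',\dots,S_J'$. Hats denote quantities of $\hat\cD$.

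Put $\bar T(S)\triangleq\sum_{\tilde S:\,r(\tilde S)\ge r(S)}p_{\tilde S}$. For $S_0\sim\mathbf p$, the event $\bar T(S_0)<\xi$ is an upper tail of $r(S_0)$, so
\begin{equation}\label{eq:quant}
\Pr[\bar T(S_0)<\xi]\le\xi .
\end{equation}
Put $w_m\triangleq\min\{1,\rho_2a_m\}$ and $w(S)\triangleq\sum_{m\in S}w_m$. For $z\ge1$, the disc $B(z)$ contains a user requesting $m$ with probability at most $zw_m$.

By Lemma~\ref{lem:concave}, rare files contribute at most $t/\kappa$ to $Q_2(\cD)$. It remains to compare the contributions of the frequent files.

\subsection*{Proof for $Q=q$}
We couple the two networks in \eqref{eq:palm}, using the same BS locations and fading. Give each pico-BS, including the one at the origin, an independent uniform index in $\{1,\dots,J\}$. In the new network, a BS with index $i$ stores $S_i'$. In the old network, list the BSs by distance from the origin. The first BS with index $i$ stores $S_i$, and each later one stores a fresh sample from $\mathbf p$.

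The old contents are then independent with law $\mathbf p$, as required. The origin stores $S_0$ in the old network and $S_0'$ in the new one. For $m\in S_0'$, obtain the new users requesting $m$ by independently retaining each old user requesting $\phi(m)$ with probability $a_m/a_{\phi(m)}$.

Put $z_0=\xi^{-2}$, $z_1=\xi^{-9}$ and $z_2=J/\xi$. Each of the following events has probability $O(\xi)$. Users and the cells $V_m$ refer to the old network.
\begin{enumerate}
\item[(E1)] Two pico-BSs in $B(4z_1)$ have the same index. The probability is $O(z_1^2/J)$.

\item[(E2)] The cell of the origin among the BSs with its own index is not contained in $B(z_2)$. By \eqref{eq:cell}, the probability is at most $6e^{-1/(6\xi)}$.

\item[(E3)] The cell $V_*$ of the origin among the BSs whose old combination $S$ has $r(S)\ge r(S_0)$ is not contained in ${\rm int}\,B(z_0)$. By \eqref{eq:cell} and \eqref{eq:quant}, the probability is at most $\xi+6e^{-1/(6\xi)}$.

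\item[(E4)] $w(S_0)>H$ and $|R|\le k_0$. Except with probability $4\xi$, all $V_m$ contain $B(\xi)$. Given $S_0$ with $w(S_0)>H$, the number of its files requested in $B(\xi)$ is a sum of independent Bernoulli variables with total mean at least $\xi H/2$. It is at most $k_0$ with probability $O(\xi^2)$.

\item[(E5)] $w(S_0)\le H$, and some frequent $m\in S_0$ is requested in $B(z_2)$ while $V_m\not\subseteq{\rm int}\,B(z_1)$. Since users are independent of BSs, the probability is at most $z_2H\cdot6e^{-tz_1/6}=6\xi^{-44}e^{-1/(6\xi)}$.

\item[(E6)] $w(S_0)\le H$, and some rare $m\in S_0$ is requested in $B(z_0)$ while $B(z_0)\not\subseteq V_m$. In the same way, the probability is at most $z_0H\cdot4tz_0=4\xi$.
\end{enumerate}

Suppose that none of these events occurs and that $|R|\le k_0$. Then $w(S_0)\le H$ by (E4). By (E1), every BS in $B(4z_1)$ that stores $S$ in the old network stores $S'$ in the new one. In particular, $\hat V_m\cap B(z_1)=V_m\cap B(z_1)$ for frequent $m\in S_0$. We claim that $\phi(\hat R)\subseteq R$.

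Let $m\in\hat R$ be frequent. All BSs with the index of the origin store $m$ in the new network, so $\hat V_m\subseteq B(z_2)$ by (E2). Thus $m$ is requested in $B(z_2)$, and $V_m\subseteq{\rm int}\,B(z_1)$ by (E5). The two convex cells agree on $B(z_1)$, so they are equal. Hence $m\in R$.

Let $m\in\hat R$ be rare. Then $m\in S'$ whenever $r(S)\ge r(S_0)$. Therefore $\hat V_m\cap B(z_1)\subseteq V_*$. By (E3) and convexity, $\hat V_m\subseteq B(z_0)$. So $\phi(m)$ is requested in $B(z_0)$ in the old network, and $\phi(m)\in R$ by (E6). This proves the claim.

Now consider an old success in \eqref{eq:palm} for a frequent $n$, with $x\in B(z_1)$ and $\SINR(x)<s_{k_0}$. It has $|R|\le k_0$. Outside (E1)--(E6), we get $x\in\hat V_n$ and $|\hat R\setminus\{n\}|\le|R\setminus\{n\}|$, so it is also a new success. By \eqref{eq:bad},
\[
q_2(\cD)-\E\,q_2(\hat\cD)\le\frac t\kappa+\frac{e^{-\kappa z_1}}\kappa+s_{k_0}^{-\delta_2}+O(\xi\ln(1/\xi)),
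\]
which gives \eqref{eq:goal}.

\subsection*{Proof for $Q=\tilde q$}
Let $g_k(x)\triangleq f_{2,k}(x)/x$. It is nonincreasing in $k$, and \eqref{eq:f} gives $0\le g_k\le s_k^{-\delta_2}\le1/\kappa$ and $|g_k'|\le\kappa^{-2}$. By the definition of $\tilde q$,
\[
\tilde q_2(\cD)=\E\sum_{n\in S_0}a_n\,g_{1+|R\setminus\{n\}|}(T_n),
\]
where now $R$ contains each $m\in S_0$ independently with probability $\psi(\rho_2a_m/T_m)$. Take $S_0=S_1$. By symmetry, $\E\,\tilde q_2(\hat\cD)$ is the same expression with $S_0'$, $\hat R$ and $\hat T_n$. Decide $m\in\hat R$ and $\phi(m)\in R$ by a common uniform variable.

Condition on $S_0$, and let $m\in S_0$ be frequent. Then $X=J\hat T_m-1$ is binomial with parameters $J-1$ and $T_m$. Hence $\E(\hat T_m-T_m)^2\le1/J$ and
\[
\E(T_m/\hat T_m)^2\le2J^2T_m^2\,\E\frac1{(X+1)(X+2)}\le2 .
\]
By the Cauchy--Schwarz inequality, $\E|T_m/\hat T_m-1|\le\sqrt2/(t\sqrt J)$. Concavity of $\psi$ and \eqref{eq:psi} then give
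\[
\Pr[m\in\hat R\setminus R\mid S_0]\le\psi(\rho_2a_m/T_m)\,\E|T_m/\hat T_m-1|\le\frac{3w_m}{t^2\sqrt J}.
\]
If $w(S_0)\le H$, these bounds sum to at most $3\xi$. If $w(S_0)>H$, then $|R|$ has mean at least $H/2$, and $|R|\le k_0$ has probability $O(\xi^3)$.

By \eqref{eq:quant} and Chebyshev's inequality, except with probability $O(\xi)$, at least $tJ$ of the samples have $r(S_i)\ge r(S_0)$. Then every rare $m\in S_0'$ has $\hat T_m\ge t>T_{\phi(m)}$, so $m\in\hat R$ implies $\phi(m)\in R$.

Thus, except with probability $O(\xi)$, either $|R|>k_0$ or $\phi(\hat R)\subseteq R$. It follows that
\[
\tilde q_2(\cD)-\E\,\tilde q_2(\hat\cD)\le\frac t\kappa+s_{k_0}^{-\delta_2}+\frac{O(\xi)}\kappa+\frac1{\kappa^2\sqrt J}=O(\xi).
\]

\section*{Appendix G: Proof of Theorem~\ref{thm:main}}

Keep $\xi$, $k_0$ and $J$ from Appendix F, and put $k_1=\xi^{-2}$ and $\eta=4^{-J}$. A labeling $\sigma:\mathcal N\to\Lambda$ is feasible if exactly $K_1^c$ files have label $\lc$ and each $i\le J$ belongs to the labels of exactly $K_2^c$ files. By \eqref{eq:goal}, some feasible $\sigma^*$ has $Q(\sigma^*)\ge Q^*-O(\xi\ln(1/\xi))$. We show that Algorithm~\ref{alg:gen} comes within $O(\xi)$ of $Q(\sigma^*)$.

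Put $\rho_\gamma=\rho_1$ for $\gamma\in\{\lc,\lb\}$, and $\rho_\gamma=\rho_2$ otherwise. The files $n\le1/\eta$ form the \emph{head}. The others form the \emph{tail} and have $a_n\le\eta$.

\subsection*{Simplification of the Objective}
Suppose that $u_0$ requests a file $n$ with label $\gamma_0\ne\emptyset$. Define its \emph{environment} as $(\SINR,\omega,(v_\gamma)_{\gamma\in\Lambda})$, where $\omega$ is an independent uniform variable on $[0,1]$ used for backhaul selection. Set $v_\gamma=0$ if the serving BS does not offer files with label $\gamma$. Otherwise, for $q$, let $v_\gamma$ be the area of its cell for such files, multiplied by the density of its tier. For $\tilde q$, let $v_\gamma=1$ for $\gamma\in\{\lc,\lb\}$ and $v_\gamma=J/|\gamma|$ for the other labels. In the latter case, the list position of the serving BS is uniform on $\gamma_0$.

The law of the environment depends on $\gamma_0$, but not otherwise on $n$ or $\sigma$. Given the environment, a file $m$ with label $\gamma$ is requested by other users of the serving BS with probability $\psi(\rho_\gamma a_mv_\gamma)$, independently over $m$. Let $L_\gamma$ count these files, excluding $n$. Success means
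\[
\begin{cases}
\SINR\ge s_{1+L_\lc+\min\{K_1^b,L_\lb\}},&\gamma_0=\lc,\\
\SINR\ge s_{L_\lc+\min\{K_1^b,1+L_\lb\}}\ \text{ and }\ \omega\le K_1^b/(1+L_\lb),&\gamma_0=\lb,\\
\SINR\ge s_{1+\sum_\gamma L_\gamma},&\text{otherwise.}
\end{cases}
\]
We make three changes, each of which alters $Q(\sigma)$ by $O(\xi)$ for every $\sigma$.

First, we count a failure unless all nonzero $v_\gamma$ lie in $[J^{-2},J^2]$. For $\tilde q$, they always do. For $q$, measure areas in units of $1/\lambda_j$, and give all macro-BSs one common index. Except with probability $e^{-1/\xi}$, the serving BS lies in the disc of area $J/\xi$ around $u_0$. Each of its cells contains its ordinary Voronoi cell and is contained in its cell among the BSs with the same index. Call a BS irregular if the former cell does not contain the disc of area $J^{-2}$ around it, or the latter is not inside the disc of area $J^2$. By the Mecke formula and \eqref{eq:cell}, the expected number of irregular BSs in the disc around $u_0$ is at most
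\begin{equation}\label{eq:regular}
(J/\xi)\big(4J^{-2}+6e^{-J/6}\big)=O(\xi).
\end{equation}

Second, we replace each $L_\gamma$ by $\min\{L_\gamma,k_1\}$. This can only turn a failure into a success. If it does, then either the truncated load is at least $k_0$, or $K_1^b<k_0$ and only $L_\lb$ was truncated. In the second case, the load is unchanged and the new success requires $\omega\le k_0/k_1=\xi$. By Lemma~\ref{lem:concave}, the change is at most $\max_js_{k_0}^{-\delta_j}+\xi$.

Third, for tail files $n$, we no longer exclude $n$ from $L_{\gamma_0}$. This matters only if $n$ is requested and at most $k_1$ files with label $\gamma_0$ are requested. In any outcome, at most $k_1$ files satisfy this condition for a given label. The change is thus at most $|\Lambda|k_1\eta=O(\xi)$.

Let $A_\gamma$ be the total popularity of the tail files with label $\gamma$. Let $\mathcal P_\gamma(v)$ be the law of the number of requested tail files with label $\gamma$, truncated at $k_1$, given $v_\gamma=v$. The modified objective has the form
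\begin{equation}\label{eq:form}
\sum_{n\in\text{head}}a_n\Psi_n+\sum_{\gamma\ne\emptyset}A_\gamma\Psi_\gamma .
\end{equation}
The probabilities $\Psi_n$ and $\Psi_\gamma$ depend on $\sigma$ only through the head labels and the laws $\mathcal P_\gamma(v)$ for $v\in[J^{-2},J^2]$.

\subsection*{Signatures and Rounding}
Cut the range of popularities into left-open, right-closed intervals at the points $\eta^2(1+\eta)^i/\rho_j$, for $j=1,2$ and $0\le i\le\eta^{-2}$. This divides the tail into $O(\eta^{-2})$ \emph{classes}. A class is \emph{light} for $\gamma$ if $\rho_\gamma a_n\le\eta^2$ on it, and \emph{heavy} otherwise. In a heavy class, either the popularities are within a factor $1+\eta$ of one another, or $\rho_\gamma a_n>1/\eta$ throughout.

Let $z_{\mathcal C,\gamma}$ be the number of files of class $\mathcal C$ with label $\gamma$. Let $\mu_\gamma$ be the sum of $\rho_\gamma a_n$ over the files with label $\gamma$ in classes light for $\gamma$. The \emph{signature} of $\sigma$ consists of the head labels and, for each $\gamma$, the numbers
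\[
\min\{z_{\mathcal C,\gamma},\eta^{-3}\}\ \ (\mathcal C\text{ heavy for }\gamma),\qquad\big\lfloor\min\{\mu_\gamma,1/\eta\}/\eta\big\rfloor,\qquad\lfloor A_\gamma/\eta\rfloor .
\]
There are $2^{2^{O(J)}}$ signatures.

The MILP of a signature has real variables $x_{n,\gamma}\ge0$ for tail files, with $\sum_\gamma x_{n,\gamma}=1$. It has integer variables $z_{\mathcal C,\gamma}=\sum_{n\in\mathcal C}x_{n,\gamma}$. It imposes the feasibility conditions, which are linear in these integer variables. It also confines the heavy counts and the linear forms $\mu_\gamma$ and $A_\gamma$ to the closed ranges prescribed by the signature. A feasible point of a rational MILP with $d$ integer variables can be found, or shown not to exist, in time $2^{{\rm poly}(d)}$ times a fixed polynomial in its length \cite{Lenstra,Kannan}. Here $d=2^{O(J)}$.

We round a feasible point by the method of Shmoys and Tardos \cite{ST}. For each $(\mathcal C,\gamma)$, list the masses $x_{n,\gamma}$, $n\in\mathcal C$, in order of popularity, and cut them into $z_{\mathcal C,\gamma}$ slots of unit mass. This is a fractional perfect matching between tail files and slots. Its support therefore contains a perfect matching, which defines a labeling.

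All counts $z_{\mathcal C,\gamma}$ are preserved, so the labeling is feasible. The popularity placed in a slot changes by at most the range of popularities in that slot. For fixed $\gamma$, these ranges have disjoint interiors over all slots and classes. Hence $A_\gamma$ changes by at most $\eta$, and $\mu_\gamma$ by at most $\eta^2$.

The MILP of the signature of $\sigma^*$ is feasible. Let $\sigma$ be the labeling obtained from it. Then $\sigma$ and $\sigma^*$ have the same head labels and truncated heavy counts. Their values of $A_\gamma$ differ by at most $2\eta$, and so do their values of $\min\{\mu_\gamma,1/\eta\}$.

\subsection*{Comparison of $\sigma$ and $\sigma^*$}
Fix $\gamma$ and $v\in[J^{-2},J^2]$. We show that the two laws $\mathcal P_\gamma(v)$ are within $O(k_1J^4\eta)$ in total variation.

Suppose first that, in both labelings, some heavy count is at least $\eta^{-3}$ or $\mu_\gamma\ge1/\eta-2\eta$. By \eqref{eq:psi}, the untruncated count has mean at least $1/(4\eta J^2)\ge2k_1$. By Chebyshev's inequality, each law gives mass $1-O(\eta J^2)$ to $k_1$.

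Otherwise, all heavy counts agree, and the two values of $\mu_\gamma$ are below $1/\eta$ and differ by at most $2\eta$. Pair the heavy files within classes. By concavity and \eqref{eq:psi}, paired request probabilities are within a factor $1+\eta J^2$. Both families of requests are thus thinnings of the family with the pairwise larger probabilities, with deletion probabilities at most $\eta J^2$. A truncated count is unchanged if none of the first $k_1$ requests is deleted. The heavy files therefore contribute at most $2k_1\eta J^2$ to the distance.

For a light file, put $y=\beta\rho_\gamma a_mv\le\beta\eta^2J^2$. By \eqref{eq:psi}, its request probability is within $y^2$ of $y$. A Bernoulli variable with mean $y$ is within $y^2$ of a Poisson variable with mean $y$. So the light count is within $2\sum y^2=O(J^4\eta)$ of a Poisson variable with mean $\beta v\mu_\gamma$. The two Poisson means differ by $O(J^2\eta)$. This proves the bound.

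The counts for different labels are conditionally independent. Hence \eqref{eq:form} gives
\[
|Q(\sigma)-Q(\sigma^*)|=O(\xi)+O(|\Lambda|k_1J^4\eta)=O(\xi).
\]

\subsection*{Evaluation of the Candidates}
For $\tilde q$, each load distribution is a convolution of at most $N$ Bernoulli laws. A candidate is thus evaluated in $O(JN^3)$ operations.

For $q$, we simulate each tier only in the disc around $u_0$ that contains $Z$ of its BSs on average. We take $Z={\rm poly}(1/\xi)$ with $Z\ge9J^2$ and $Z^{1-\alpha_j/2}\le\xi^{3+\alpha_j/2}$ for $j=1,2$. By the argument leading to \eqref{eq:regular}, the serving BS and its cells are correct except with probability $O(\xi)$. The requests are then drawn from the cell areas.

To bound the omitted interference from tier $j$, scale its power so that a BS on the boundary of a disc with mean count $z$ has mean received power $z^{-\alpha_j/2}$. Except with probability $O(\xi)$, its nearest interferer has $z\le1/\xi$ and gain at least $\xi$, and so contributes at least $\xi^{1+\alpha_j/2}$. The omitted BSs contribute $\int_Z^\infty z^{-\alpha_j/2}\,{\rm d}z=O(\xi^{3+\alpha_j/2})$ on average. By Markov's inequality, except with probability $O(\xi)$, the simulated SINR is too large by a factor of at most $1+\xi$. These events do not involve the serving gain, so the bias is $O(\xi)$ by \eqref{eq:exp}.

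We count a sample as a failure if a tier has more than $Z/\xi$ BSs, which adds $O(\xi)$ to the bias. A sample then costs $2^{O(J)}N$ operations. By Hoeffding's inequality and a union bound, $2^{O(J)}$ samples per candidate estimate all candidates within $O(\xi)$, with probability at least $1-\xi$.

The returned design therefore has value at least $Q^*-O(\xi\ln(1/\xi))$, and the total cost is $2^{2^{O(J)}}L^{O(1)}$. Choosing $\xi$ as in Appendix F completes the proof.

\end{document}
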